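\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Section}[1]{\refstepcounter{section}\bigskip
\begin{center}{\bf \S\,\thesection. #1}\end{center}\nopagebreak}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\large A short proof that the Epstein zeta-function has a positive proportion of its zeros on the critical line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\small We give a short proof of I.S.~Rezvyakova's theorem on the critical zeros of real linear combinations of class group $L$-functions. It needs no Selberg sums, no density theorem and no additive problem with a main term.}
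\end{center}

\Section{Introduction}

In 1942 A.~Selberg \cite{Se42} showed that $\zeta(s)$ has $\gg T\log T$ zeros on the critical line up to height $T$. The corresponding theorem for $L$-functions of holomorphic cusp forms is due to J.L.~Hafner \cite{Haf} for the full modular group, and to I.S.~Rezvyakova \cite{Re10} for general level and weight.

A linear combination of $L$-functions with a common functional equation need not satisfy the Riemann hypothesis, as H.~Davenport and H.~Heilbronn \cite{DH} discovered. E.~Bombieri and D.~Hejhal \cite{BH} proved that almost all of its zeros still lie on the critical line, provided that the summands satisfy the Riemann hypothesis and a hypothesis on the spacing of zeros. The reason is that on most short intervals one summand is much larger than the others. (The first of these hypotheses has recently been announced in the preprint \cite{ERH} for Hecke characters of finite order. We do not use it.) Selberg \cite{Se98} obtained a positive proportion unconditionally for combinations of Dirichlet $L$-functions; for numerical results see \cite{Do}, \cite{La}. Rezvyakova carried this over to class group $L$-functions of an imaginary quadratic field, first for complex characters \cite{Re16} and then for all characters \cite{Re24}, which covers the Epstein zeta-function. It is the theorem of \cite{Re24} that we prove here.

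In Selberg's method one forms a real mollified function $f$ and shows that, on most intervals of length $A/\log T$, the mean of $|f|$ is $\gg1$ and the mean of $f$ is small. For a real character, the proof of the second statement in \cite{Re24} leads to an additive problem with a main term. This term has to be summed against the mollifier, and that takes up most of the paper.

We show instead that the mean of $f$ is \emph{bounded} and the mean of $|f|$ is \emph{large}. We mollify only the primes up to $T^\eta$. The remaining primes make the mean of $|f|$ tend to infinity as $\eta\to0$, so any bound for the mean of $f$ that is independent of $\eta$ will do. For a real character the $L$-function is a product of two Dirichlet $L$-functions, and we multiply their approximate functional equations. Non-diagonal terms can come only from the product of the ends of the two sums, and we can now afford to estimate this product by Cauchy's inequality. So the additive problem with a main term does not arise. Also, we read off the dominant summand from the mollifiers, which removes the need for a density theorem and for the limit theorem for $\log|L(\frac12+it)|$.

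Nothing is quoted from \cite{Re10}, \cite{Re16}, \cite{Re24}, and the complex characters are treated in full. Apart from the classical theory of the $L$-functions themselves, we use the mean value theorem for Dirichlet polynomials, Littlewood's lemma, an elementary bound for sums of multiplicative functions, and Weil's bound for Kloosterman sums.

Several ideas are borrowed. The plan of \S3 is that of \cite{BH} and \cite{Se98}. Mollifiers built from blocks of primes come from A.~Harper \cite{Ha13} and M.~Radziwi\l\l\ and K.~Soundararajan \cite{RS15}; the latter authors also replaced a density theorem by a mollified mean value in \cite{RS17}. Lemma~\ref{l:spread} and the approximation (\ref{eq:logZ}) go back to Selberg \cite{Se46}. The growth of the mean of $|f|$ is akin to K.~Ramachandra's lower bound \cite{Ra} for the first moment of $|\zeta|$. Arbitrarily short mollifiers are used in Levinson's method, in a different way, in \cite{CFKLT}. We handle smooth weights as in \cite[Appendix~D]{GT}, and separate small and large primes in a random model as in \cite{Ha20}. Lemma~\ref{l:add} is a weak form of a theorem of G.~Harcos \cite{Hc}, and we prove it, as he does, by M.~Jutila's circle method \cite{Ju}.

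The theorem is stated in \S2, and in \S\S3--4 it is reduced to a mean value estimate. This estimate is proved in \S\S5--6, except for the non-diagonal terms of complex characters, which are treated in \S\S7--8.

\Section{Definitions and statement of the theorem}

Let $-D<0$ be a fundamental discriminant and $\chi_D=(\frac{-D}{\cdot})$. For a character $\psi$ of the ideal class group of $\mathbb Q(\sqrt{-D})$ put
$$
L_\psi(s)=\sum_{\mathfrak a}\frac{\psi(\mathfrak a)}{N\mathfrak a^{s}}=\sum_{n\ge1}\frac{r_\psi(n)}{n^s}\qquad(\Real s>1).
$$
The following facts are classical (see \cite[Ch.~12]{Iw}, \cite[Ch.~22]{IK}). The $r_\psi(n)$ are real, and $L_\psi=L_{\bar\psi}$. The function $\gamma(s)L_\psi(s)$, where $\gamma(s)=(\sqrt D/2\pi)^s\Gamma(s)$, is invariant under $s\mapsto1-s$. If $\psi$ is \emph{complex}, that is $\psi\ne\bar\psi$, then this function is entire, and
$$
\vartheta(z)=\sum_{n\ge1}r_\psi(n)e(nz),\qquad e(z)=e^{2\pi iz},
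$$
is a cusp form of weight one and character $\chi_D$ for $\Gamma_0(D)$. If $\psi$ is \emph{real}, then
\begin{equation}\label{eq:kron}
L_\psi(s)=L(s,\chi_1)L(s,\chi_2),\qquad \chi_1\chi_2=\chi_D,
\end{equation}
where $\chi_1,\chi_2$ are real primitive characters of opposite parity whose conductors have product $D$.

By a \emph{primitive function} we mean either $L_\psi$ with $\psi$ complex (degree $d=2$), or one of the factors in (\ref{eq:kron}) (degree $d=1$). Such a function has the form
$$
L(s)=\sum_{n\ge1}\frac{\lambda(n)}{n^s}=\prod_p\prod_{k\le d}\Bigl(1-\frac{\alpha_k(p)}{p^s}\Bigr)^{-1},\qquad|\alpha_k(p)|\le1,
$$
so that $|\lambda(n)|\le\tau(n)$. For $d=1$ the functional equation holds with $\gamma(s)=(q/\pi)^{s/2}\Gamma(\frac{s+\kappa}2)$, where $q$ is the conductor and $\kappa\in\{0,1\}$ is the parity. If $L$ is primitive or $L=L_\psi$, we put
$$
\theta(t)=\arg\gamma(\tfrac12+it),\qquad Z(t)=e^{i\theta(t)}L(\tfrac12+it).
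$$
Then $Z$ is real. By the duplication formula, the function $Z$ of the product (\ref{eq:kron}) is the product of the functions $Z$ of its factors.

We say that a sequence $a(p)$ has \emph{mean} $\varkappa$ if
\begin{equation}\label{eq:mean}
\sum_{p\le x}\frac{a(p)\cos(u\log p)}p=\varkappa\log\frac{\log x}{1+|u|\log x}+O(1)\qquad(x\ge2,\ |u|\le1).
\end{equation}
When $a(p)$ are the coefficients of one of our $L$-functions, the left side is $\log|L(1+\frac1{\log x}+iu)|+O(1)$, and $L$ has no zeros on $\Real s=1$. So the constant $1$ has mean $1$, $\chi_D$ has mean $0$, and $r_\psi$ has mean $1$ or $0$ according as $\psi$ is principal or not. For $p\nmid D$ we have $r_\psi(p)r_{\psi'}(p)=r_{\psi\psi'}(p)+r_{\psi\overline{\psi'}}(p)$. Hence
\begin{equation}\label{eq:orth}
\begin{gathered}
\lambda^2\text{ has mean }1\text{ for every primitive }L,\qquad(\chi_1\pm\chi_2)^2\text{ has mean }2,\\
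(r_\psi-r_{\psi'})^2\text{ has mean at least }2\text{ if }L_\psi\ne L_{\psi'}.
\end{gathered}
\end{equation}

The Epstein zeta-function of a positive definite integral binary form of discriminant $-D$ is a real linear combination of the $L_\psi$. It is therefore covered by the following theorem.

\begin{theorem}\label{th:main}
Let $L_1,\dots,L_J$ be distinct functions among the $L_\psi$, let $c_1,\dots,c_J$ be real and not all zero, and let $F=\sum_jc_jL_j$. For all large $T$, the number $N_0(T)$ of zeros $\frac12+it$ of $F$ with $T\le t\le2T$ satisfies
$$
N_0(T)\gg T\log T .
$$
This remains true if only distinct zeros of odd order are counted. The implied constant and the lower bound for $T$ depend only on $D$.
\end{theorem}

\Section{Selberg's method with a short mollifier}

Let
$$
0<\eta\le\eta_0=10^{-5},\qquad X=T^\eta,\qquad A\ge1,\qquad H=A/\log T .
$$
\emph{Implied constants may depend on $D$, but not on $\eta$ or $A$ unless a subscript says so.} We always suppose $T$ large in terms of $D,\eta,A$, and $o(1)$ refers to $T\to\infty$ with these fixed. We write
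$$
\|g\|_k=\Bigl(\frac1{2T}\int_T^{3T}|g(t)|^kdt\Bigr)^{1/k},\qquad \av g=\av g(t)=\frac1H\int_t^{t+H}g(u)\,du,
$$
and note that $\int_T^{2T}\av{|g|}\,dt\le2T\|g\|_1$.

Put $X_\ell=X^{2^{1-\ell}}$ and divide the primes $p\le X$ into the blocks $I_\ell=(X_{\ell+1},X_\ell]$, $\ell\ge1$. Each block has $\sum_{p\in I_\ell}1/p\ll1$. Let $\Pi(y)=1-y+y^2$. For a primitive $L$ define
\begin{equation}\label{eq:w}
B_\ell(t)=\sum_{p\in I_\ell}\frac{\lambda(p)\cos(t\log p)}{\sqrt p},\qquad P=\sum_{\ell}B_\ell,\qquad w=\prod_{\ell}\Pi\Bigl(\frac{B_\ell}{\ell^2}\Bigr)^{\ell^2}.
\end{equation}
The mollifier $w$ is positive, and it approximates $e^{-P}$. For the product (\ref{eq:kron}) we add the two sums $P$ and multiply the two mollifiers. Thus for every $L_\psi$ we have $P(t)=\sum_{p\le X}r_\psi(p)p^{-1/2}\cos(t\log p)$, and we put
$$
f=wZ .
$$
The next two lemmas are proved in \S5.

\begin{lemma}\label{l:w}
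For every $L_\psi$ we have $\|\log w+P\|_1\ll1$ and $\|(\log w)'\|_1\ll\log X$.
\end{lemma}

\begin{lemma}\label{l:spread}
For any $\varepsilon,K>0$ there is $v_0$ with the following property. If $-4\le a_p\le4$ and $\sum_{p\le\sqrt T}a_p^2/p\ge v_0$, then the set of $t\in[T,3T]$ for which $\sum_{p\le\sqrt T}a_pp^{-1/2}\cos(t\log p)$ lies in any given interval of length $K$ has measure at most $\varepsilon T$.
\end{lemma}

Suppose for the moment that the following two statements hold for all $L_\psi$.
\begin{itemize}
\item[(I)] $\|f\|_1\ll_\eta1$.
\item[(II)] For every $R\ge1$ there are $\eta$ and $A$, depending only on $R$ and $D$, such that $\av{|f|}-|\av f|\ge R$ for all $t\in[T,2T]$ outside a set of measure $O(T/R)$.
\end{itemize}

\begin{proof}[Deduction of Theorem \ref{th:main}]
We may assume that no $c_j$ is zero. Note that $J$ is at most the class number. Let $Z_j,P_j,w_j,f_j$ belong to $L_j$. We remove from $[T,2T]$ three sets, each of measure at most $T/6$.

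First, by (II) with a large $R$, we can fix $\eta$ and $A$ so that outside the first set
\begin{equation}\label{eq:gap}
\av{|f_j|}-|\av{f_j}|\ge3\qquad\text{for all }j.
\end{equation}
Next, by (I), Lemma~\ref{l:w} and Markov's inequality, we can fix $K$ so large that $JKe^{-K}\le1$ and that outside the second set
\begin{equation}\label{eq:K}
\av{|f_j|}\le K,\qquad|\log w_j(t)+P_j(t)|\le K,\qquad\int_t^{t+H}|(\log w_j)'|\le K\qquad\text{for all }j.
\end{equation}
Finally, by (\ref{eq:orth}), Lemma~\ref{l:spread} applies to $P_j-P_k$ for $j\ne k$ and large $T$. So outside the third set any two of the numbers $\log|c_j|+P_j(t)$ differ by more than $5K$.

Take a remaining $t$, and let $j$ give the largest of these numbers. By (\ref{eq:K}), for $k\ne j$ we have $|c_kw_j/(c_jw_k)|\le e^{-K}$ on all of $[t,t+H]$. Therefore
$$
\frac{w_j}{c_j}\sum_kc_kZ_k=f_j+g,\qquad g=\sum_{k\ne j}\frac{c_kw_j}{c_jw_k}f_k,\qquad\av{|g|}\le JKe^{-K}\le1 .
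$$
Now (\ref{eq:gap}) gives $\av{|f_j+g|}>|\av{f_j+g}|$. Since $w_j>0$, the real function $\sum_kc_kZ_k(u)=e^{i\theta(u)}F(\frac12+iu)$ changes sign in $(t,t+H)$.

This happens for a set of $t\in[T,2T-H]$ of measure at least $T/2-H$, and one zero accounts for a set of measure at most $H$. Hence there are at least $T/(2H)-1\gg T\log T$ zeros of odd order.
\end{proof}

It remains to prove (I) and (II). We first collect the notation for the rest of the paper.

\medskip
{\bf Notation.}
\begin{itemize}
\item $Y=X^{100}\le T^{1/1000}$. The letter $C$ denotes constants depending at most on $D$.

\item For a primitive $L$ of degree $d$ and a real function $U$, put $N=T^{d/2}$ and
$$
S_U(t)=\sum_{n\ge1}\frac{\lambda(n)}{n^{1/2+it}}\,U\Bigl(\frac{\log(n/N)}{\log Y}\Bigr).
$$

\item The $\omega(p)$ are independent random variables, uniformly distributed on the unit circle, and $\omega$ is extended to a completely multiplicative function on the positive rationals. Expectation is denoted by $\E$.

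\item A \emph{polynomial} is a finite sum $G(t)=\sum c(\rho)\rho^{-it}$ over positive rationals $\rho$. We put $G^\omega(t)=\sum c(\rho)\omega(\rho)\rho^{-it}$. The map $G\mapsto G^\omega$ respects products and complex conjugation.

\item $G$ is \emph{short} if there are $M_1,M_2$ with $M_1M_2\le T$ such that every $\rho$ occurring in $G$ can be written as $a/b$ with $a\le M_1$, $b\le M_2$. The numbers $\log\rho$ are then at least $1/T$ apart, and the mean value theorem \cite{MV74} gives
\begin{equation}\label{eq:mv}
\|G\|_2^2\ll\sum_\rho|c(\rho)|^2=\E|G^\omega(0)|^2 .
\end{equation}
\end{itemize}

\Section{The main estimate}

\begin{theorem}\label{th:est}
For every $L_\psi$ we have $\|f\|_1\ll_\eta1$. Moreover, there is $A_0(\eta)$ such that for $A\ge A_0(\eta)$
$$
\int_T^{2T}|\av f|\,dt\ll T,
$$
with an implied constant independent of $\eta$.
\end{theorem}

The proof is given in \S\S6--8. The first assertion is (I). Let us deduce (II).

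Littlewood's lemma (see \cite[\S9.9]{Ti}) gives
$$
\int_T^{3T}\log|Z(t)|\,dt=2\pi\sum_\varrho\bigl(\Real\varrho-\tfrac12\bigr)+O(\log T)\ge-C\log T,
$$
where $\varrho$ runs over the zeros of $L_\psi$ with $\Real\varrho>\frac12$ and $T<\Image\varrho\le3T$. Take first $\eta=\eta_0$, and denote the corresponding sum $P$ by $P^0$. Termwise integration gives $\int_T^{3T}P^0\,dt\ll T$, so $\int_T^{3T}\log|f|\,dt\ge-CT$ by Lemma~\ref{l:w}. Since $|\log y|\le2y-\log y$ for $y>0$, it follows from (I) that $\|\log|f|\|_1\ll1$. Using Lemma~\ref{l:w} again, we get
\begin{equation}\label{eq:logZ}
\bigl\|\log|Z|-P^0\bigr\|_1\ll1 .
\end{equation}

Now let $\eta\le\eta_0$ be arbitrary. By (\ref{eq:logZ}) and Lemma~\ref{l:w},
$$
\log|f|=Q+E,\qquad Q(t)=\sum_{X<p\le T^{\eta_0}}\frac{r_\psi(p)\cos(t\log p)}{\sqrt p},\qquad\|E\|_1\ll1 .
$$
By (\ref{eq:orth}), the sum of $r_\psi(p)^2/p$ over these primes is at least $\log(\eta_0/\eta)-C$. So by Lemma~\ref{l:spread} we can fix $\eta$ so small that the set $\mathcal E=\{t\in[T,3T]:|Q(t)|\le4R\}$ has measure at most $T/R$. On $[T,3T]$ we have
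$$
|f|\ge\max(\log|f|,0)\ge\tfrac12|Q|+\tfrac12Q-|E|\ge2R-2R\,\mathbf 1_{\mathcal E}+\tfrac12Q-|E|,
$$
and therefore
\begin{equation}\label{eq:low}
\av{|f|}-|\av f|\ge2R-\Bigl(|\av f|+|\av Q|+\av{2R\,\mathbf 1_{\mathcal E}+|E|}\Bigr).
\end{equation}
Take $A=\max(A_0(\eta),1/\eta)$. Averaging multiplies the coefficient of $p^{\pm it}$ by a factor of modulus at most $2/(H\log p)$, so (\ref{eq:mv}) gives
$$
\|\av Q\|_2^2\ll\sum_{p>X}\frac1{p(H\log p)^2}\ll\frac1{(H\log X)^2}\le1 .
$$
Together with Theorem~\ref{th:est}, this shows that the integral over $[T,2T]$ of the bracket in (\ref{eq:low}) is $O(T)$, with a constant independent of $R$. The bracket thus exceeds $R$ only on a set of measure $O(T/R)$, which proves (II).

\Section{Estimation of sums over primes and of Euler products}

We first record the size of the mollifier of a primitive function:
\begin{equation}\label{eq:size}
w(t)=\sum_{\substack{a,b\le X^{24}\\(a,b)=1}}c(a/b)(a/b)^{-it},\qquad\sum|c(a/b)|\le X^{48}.
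\end{equation}
Indeed, $w$ has degree $2\ell^2$ in $B_\ell$, and $\prod_\ell X_\ell^{2\ell^2}=X^{24}$. The absolute values of the coefficients of $B_\ell$ add up to at most $2(X_\ell-1)\le X_\ell^2-1$, so those of $\Pi(B_\ell/\ell^2)$ add up to at most $X_\ell^4$.

For all real $y$ we have $\log\Pi(y)+y\ll\min(y^2,|y|)$ and $\Pi'(y)/\Pi(y)\ll1$. In particular, for real $B$,
\begin{equation}\label{eq:Pi}
\ell^2\log\Pi(B/\ell^2)+B\ll\min(B^2/\ell^2,|B|).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:w}]
It suffices to treat a primitive function. By (\ref{eq:mv}), $\|B_\ell\|_2\ll1$ and $\|B_\ell'\|_2\ll\log X_\ell=2^{1-\ell}\log X$. The lemma follows, because $\log w+P\ll\sum_\ell B_\ell^2/\ell^2$ and $(\log w)'\ll\sum_\ell|B_\ell'|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:spread}]
Consider any sequence of such sums for which $v=\sum a_p^2/p\to\infty$. It is enough to show that, after division by $\sqrt{v/2}$, they tend in distribution to the standard normal law, since the distribution functions then converge uniformly. As $v\ll\log\log T$, both $T$ and $y=T^{1/v}$ tend to infinity. By (\ref{eq:mv}), the part of the sum with $p>y$ has mean square $O(\log v)=o(v)$ and may be dropped. Let $G$ be the remaining part. For fixed $k$, termwise integration gives
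$$
\frac1{2T}\int_T^{3T}G(t)^kdt=\E\,G^\omega(0)^k+O\bigl((4y^2)^k/T\bigr)=\E\,G^\omega(0)^k+o(1).
$$
Here $G^\omega(0)$ is a sum of independent, uniformly bounded variables with expectation zero, and its variance is $\sim v/2$. So its normalized moments tend to those of the normal law, as required.
\end{proof}

The next lemma is the only calculation with Euler products that we need. Let $x=X$ or $x=T$. For a primitive $L$, real $u$ and $|\Real z|\le1/\log x$ put
$$
g_{L,z}(u)=w^\omega(u)\sum_{p\mid n\,\Rightarrow\,p\le x}\frac{\lambda(n)\omega(n)}{n^{1/2+z+iu}} .
$$
The series converges absolutely and equals a finite Euler product.

\begin{lemma}\label{l:euler}
Let $g$ be one of
$$
g_{L,z},\qquad g_{L',z}\,g_{L'',z'},\qquad g_{L',z}\,\overline{g_{L'',z'}},
$$
where $L',L''$ are the factors in (\ref{eq:kron}). Put $\Omega=\frac{\log x}{\log X}+(|z|+|z'|)\log x$, with $z'=0$ in the first case. Then for $|u-u'|\le1$
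$$
\E\,g(u)\overline{g(u')}\ll\Omega^C\bigl(1+|u-u'|\log x\bigr)^{-1/2}.
$$
\end{lemma}

\begin{proof}
The variables $\omega(p)p^{-iu'}$ have the same joint law as the $\omega(p)$, so we may take $u'=0$. In the three cases put $m=\lambda$, $m=\chi_1+\chi_2$ and $m=\chi_1-\chi_2$ respectively. Let $\delta_p=\min(1,\Omega\log p/\log x)$. Then $\delta_p=1$ for $p>X$, and $\sum_{p\le x}\delta_p/p\le\log\Omega+O(1)$ by Mertens' estimates.

Suppose first that each $w^\omega$ is replaced by $e^{-P^\omega}$. Then $g_{L,z}(u)$ becomes a product over $p\le x$. The logarithm of the factor at $p$ has expectation zero and, with $\omega_u=\omega(p)p^{-iu}$, it equals
$$
\frac{\lambda(p)}{\sqrt p}\bigl(p^{-z}\omega_u-\mathbf 1_{p\le X}\Real\omega_u\bigr)+O\Bigl(\frac1p\Bigr)=\frac{i\lambda(p)}{\sqrt p}\Image\omega_u+O\Bigl(\frac{\delta_p}{\sqrt p}+\frac1p\Bigr).
$$
So $g(u)\overline{g(0)}$ becomes $\prod_{p\le x}e^{\Lambda_p}$, where the $\Lambda_p$ are independent, $\E\Lambda_p=0$, and
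$$
\Lambda_p=\frac{i\,m(p)}{\sqrt p}\Image(\omega_u-\omega_0)+O\Bigl(\frac{\delta_p}{\sqrt p}+\frac1p\Bigr)\ll\frac1{\sqrt p}.
$$
We have $\E e^{\Lambda_p}=1+\frac12\E\Lambda_p^2+O(p^{-3/2})$ and $\E(\Image(\omega_u-\omega_0))^2=1-\cos(u\log p)$. Hence
$$
|\E e^{\Lambda_p}|\le e^{s_p},\qquad s_p=-\frac{m(p)^2(1-\cos(u\log p))}{2p}+C\Bigl(\frac{\delta_p}p+\frac1{p^{3/2}}\Bigr).
$$
By (\ref{eq:orth}), $m^2$ has mean at least $1$. So (\ref{eq:mean}) gives $\prod_{p\le x}e^{s_p}\ll\Omega^C(1+|u|\log x)^{-1/2}$.

Now restore the mollifiers. The factor $e^{\Sigma_\ell}$ of the block $I_\ell$, where $\Sigma_\ell=\sum_{p\in I_\ell}\Lambda_p$, is multiplied by $e^{\Delta_\ell}$. Here $\Delta_\ell$ is a sum of at most four expressions of the form (\ref{eq:Pi}), with $B=B^\omega_\ell(u)$ or $B=B^\omega_\ell(0)$. Thus
$$
|e^{\Delta_\ell}-1|\le|\Delta_\ell|e^{|\Delta_\ell|}\ll\ell^{-2}\exp\Bigl(C\sum|B|\Bigr).
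$$
Each $B$, and also $\Real\Sigma_\ell$, is a sum over $p\in I_\ell$ of independent variables of expectation zero and size $O(p^{-1/2})$. For fixed real $c$ we therefore have $\E e^{cB}\le\prod_{p\in I_\ell}(1+O_c(1/p))\ll_c1$, and likewise for $\Real\Sigma_\ell$. By H\"older's inequality, and since $\sum_{p\in I_\ell}s_p=O(1)$,
$$
|\E e^{\Sigma_\ell+\Delta_\ell}|\le|\E e^{\Sigma_\ell}|+O(\ell^{-2})\le\bigl(1+O(\ell^{-2})\bigr)\prod_{p\in I_\ell}e^{s_p}.
$$
The blocks are independent of each other and of the primes $p>X$. Multiplying these bounds proves the lemma.
\end{proof}

\Section{Estimation of the diagonal terms}

Fix a smooth real function $V$ with $V(y)+V(-y)=1$ and $V(y)=0$ for $y\ge1$. We use the approximate functional equation in the following form.

\begin{lemma}\label{l:afe}
Let $L$ be primitive and $T\le t\le3T$. Then $\theta'(t)=\log N+O(1)$, and there is a real $y_t\ll1/\log Y$ such that
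$$
Z(t)=2\Real\bigl(e^{i\theta(t)}S_{V(\,\cdot\,-y_t)}(t)\bigr)+O(T^{-1/3}).
$$
\end{lemma}

\begin{proof}
Put $\tilde\gamma(s)=\gamma(s)e^{-i\pi d(s-1/2)/4}$ and $\Xi=\tilde\gamma L$. Then $\Xi(1-\bar s)=\overline{\Xi(s)}$, and $\Xi$ grows at most polynomially in vertical strips. Let $s=\frac12+it$, so that $\tilde\gamma(s)$ has argument $\theta(t)$ and modulus $\gg T^{-1/4}$. Put $N_t=(qt/2\pi)^{1/2}$ if $d=1$, and $N_t=\sqrt D\,t/2\pi$ if $d=2$. Stirling's formula gives $\theta'(t)=\log N_t+O(1/T)$ and
\begin{equation}\label{eq:stir}
\tilde\gamma(s+z)/\tilde\gamma(s)=N_t^z\bigl(1+O(|z|^2/T)\bigr)\qquad(\Real z=\tfrac35,\ |z|\le\sqrt T).
\end{equation}
On the rest of this line the quotient is $O(|z|^C)$.

The entire function $\mathcal K(z)=-\int V'(y)Y^{yz}dy$ is even, $\mathcal K(0)=1$, and $\mathcal K(z)\ll_kY(1+|z|)^{-k}$ for $|\Real z|\le1$. Integrate $\Xi(s+z)\mathcal K(z)/z$ along the lines $\Real z=\pm\frac35$. The substitution $z\mapsto-\bar z$ shows that the two lines give complex conjugate contributions. The poles of $\Xi$, present when $L=\zeta$, contribute a negligible amount. Dividing by $|\tilde\gamma(s)|$, we get
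$$
Z(t)=2\Real\Bigl(\frac{e^{i\theta(t)}}{2\pi i}\int_{(3/5)}\frac{\tilde\gamma(s+z)}{\tilde\gamma(s)}L(s+z)\mathcal K(z)\frac{dz}z\Bigr)+O(T^{-1}).
$$
By (\ref{eq:stir}), replacing the quotient by $N_t^z$ costs $O(YN^{3/5}/T)=O(T^{-1/3})$. Finally, $\mathcal K(z)/z$ is the Mellin transform of $y\mapsto V(\log y/\log Y)$. Termwise integration gives the lemma with $y_t=\log(N_t/N)/\log Y$.
\end{proof}

The next lemma bounds the end of this sum. It is important that the bound does not depend on $\eta$.

\begin{lemma}\label{l:end}
Let $L$ be primitive, and let $U$ be smooth and supported in $[-4,2]$, with $U^{(k)}\ll_k1$ for all $k\ge0$. Then $\|wS_U\|_2\ll1$.
\end{lemma}

\begin{proof}
Let $\mathcal D=\E|w^\omega(0)S_U^\omega(0)|^2$ be the diagonal term. We have
\begin{equation}\label{eq:nd}
\|wS_U\|_2^2\ll\mathcal D+1 .
\end{equation}
For $d=1$ this follows from (\ref{eq:mv}), since $wS_U$ is short by (\ref{eq:size}). For $d=2$ it is proved in \S8. So we must show that $\mathcal D\ll1$.

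Write $n=mk$, where all prime factors of $m$ are at most $X$ and all prime factors of $k$ exceed $X$. The $\omega(k)$ are orthonormal and independent of the $\omega(p)$ with $p\le X$. Hence
$$
\mathcal D=\sum_k\frac{\lambda(k)^2}k\,\E|\sigma_k|^2,\qquad\sigma_k=w^\omega(0)\sum_m\frac{\lambda(m)\omega(m)}{\sqrt m}\,U\Bigl(\frac{\log(mk/N)}{\log Y}\Bigr).
$$
Fourier inversion for $e^{\pm y}U(y)$ gives $U(y)=\int\phi_\pm(\xi)e^{-(\pm1+i\xi)y}d\xi$ with rapidly decreasing $\phi_\pm$. So, with $x=X$ and either sign,
$$
\sigma_k=\int\phi_\pm(\xi)(N/k)^z\,g_{L,z}(0)\,d\xi,\qquad z=\frac{\pm1+i\xi}{\log Y}.
$$
Choose the sign of $\log(k/N)$. Minkowski's inequality and Lemma~\ref{l:euler}, in which $\Omega\le2+|\xi|$, give
\begin{equation}\label{eq:sigma}
\E|\sigma_k|^2\ll\exp\bigl(-2|\log(k/N)|/\log Y\bigr).
\end{equation}

For multiplicative $b$ with $0\le b(n)\le\tau(n)^2$ and $y\ge2$ one has the elementary bound $\sum_{n\le y}b(n)\ll\frac y{\log y}\exp\bigl(\sum_{p\le y}b(p)/p\bigr)$; see \cite[Theorem 2.14, Corollary 2.15]{MV07}. As $\lambda^2$ has mean $1$, for $y\ge X$ this yields
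$$
\sum_{k\le y}\lambda(k)^2\ll\frac y{\log y}\exp\Bigl(\sum_{X<p\le y}\frac{\lambda(p)^2}p\Bigr)\ll\frac y{\log X}.
$$
The only $k\le X$ is $k=1$. By partial summation, the sum of $\lambda(k)^2/k$ over any range $NY^j<k\le NY^{j+1}$ is therefore $\ll1+\log Y/\log X\ll1$. With (\ref{eq:sigma}) this gives $\mathcal D\ll\sum_{j\in\mathbb Z}e^{-2|j|}\ll1$.
\end{proof}

For a primitive $L$ we split $wS_V=G_0+G_1$, where
$$
G_0=wS_{V_0},\qquad G_1=wS_{V-V_0},\qquad V_0(y)=V(y+3).
$$
The sum in $G_0$ has $n\le NY^{-2}$, and the sum in $G_1$ has $NY^{-4}\le n\le NY$. For the two factors in (\ref{eq:kron}) we denote these polynomials by $G_j'$ and $G_j''$.

\begin{lemma}\label{l:short}
Let $G$ be either $G_0$, or one of $G_j'G_k''$ and $G_j'\overline{G_k''}$ with $(j,k)\ne(1,1)$. Let $\Theta$ be a real function with $\Theta'=\mu+O(1)$ on $[T,3T]$, where $\mu$ does not depend on $t$. Then
$$
\|G\|_2\ll_\eta1,\qquad\frac1T\int_T^{2T}|\av{e^{i\Theta}G}|\,dt\ll_\eta A^{-1/4}+H .
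$$
\end{lemma}

\begin{proof}
By (\ref{eq:size}), $G$ is short: one can take $M_1M_2\le X^{48}TY^{-2}$ for $G_0$, and $M_1M_2\le X^{96}TY^{-1}$ for the products. The polynomial $\tilde G(t)=\frac1H\int_0^He^{i\mu u}G(t+u)\,du$ is then short as well, and $|\av{e^{i\Theta}G}|\le|\tilde G|+O(H\av{|G|})$. So by (\ref{eq:mv}) it suffices to prove that
\begin{equation}\label{eq:model}
\E|G^\omega(0)|^2\ll_\eta1,\qquad\E\Bigl|\frac1H\int_0^He^{i\mu u}G^\omega(u)\,du\Bigr|^2\ll_\eta A^{-1/2}.
\end{equation}

Each weight occurring in $G$ is a smooth function of $v=\log n/\log T$ that depends on $\eta$ but not on $T$. After a smooth cut-off in $v<0$ it has compact support. It therefore equals $\int\phi(\xi)n^{-i\xi/\log T}d\xi$, where $\phi$ is rapidly decreasing and independent of $T$. The weight vanishes for $n>T$, so each factor of $G^\omega(u)$ has the form $\int\phi(\xi)g_{L,i\xi/\log T}(u)\,d\xi$ with $x=T$, or the conjugate of this.

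Thus $G^\omega$ is an integral, against a rapidly decreasing function of $\xi$ or of $(\xi,\xi')$, of the functions $g$ of Lemma~\ref{l:euler} with $\Omega=\eta^{-1}+|\xi|+|\xi'|$. That lemma gives $\E|g(0)|^2\ll\Omega^C$ and
$$
\E\Bigl|\frac1H\int_0^He^{i\mu u}g(u)\,du\Bigr|^2\ll\frac{\Omega^C}{H^2}\int_0^H\!\!\int_0^H\frac{du\,du'}{(|u-u'|\log T)^{1/2}}\ll\Omega^CA^{-1/2}.
$$
Now (\ref{eq:model}) follows from Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:est}]
For a primitive $L$, Lemma~\ref{l:afe} and (\ref{eq:size}) give, on $[T,3T]$,
\begin{equation}\label{eq:dec}
wZ=2\Real(e^{i\theta}G_0)+2\Real(e^{i\theta}G_1)+E,
\end{equation}
where
$$
|E|\le2\int_{|y|\le C/\log Y}|wS_{V'(\,\cdot\,-y)}|\,dy+O(YT^{-1/3}).
$$
By Lemmas~\ref{l:end} and \ref{l:short},
$$
\|G_0\|_2\ll_\eta1,\qquad\|G_1\|_2\ll1,\qquad\|E\|_2=o(1).
$$
If $\psi$ is complex, $f$ equals (\ref{eq:dec}). If $\psi$ is real, $f$ is a product of two such expressions. In both cases Cauchy's inequality gives $\|f\|_1\ll_\eta1$.

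For the second assertion, multiply out. By Cauchy's inequality, the terms containing some $E$ have $\|\cdot\|_1=o(1)$. The term containing only $G_1$, or only $G_1'$ and $G_1''$, has $\|\cdot\|_1\ll1$. What remains is a sum of boundedly many functions $e^{i\Theta}G$ and their conjugates, where $G$ is as in Lemma~\ref{l:short}, and $\Theta$ is $\theta$ or the sum or difference of the phases $\theta$ of the two factors. By Lemma~\ref{l:afe}, $\Theta$ satisfies the hypothesis of Lemma~\ref{l:short}. Hence
$$
\frac1T\int_T^{2T}|\av f|\,dt\le C+O_\eta(A^{-1/4})+o(1),
$$
which is at most $C+1$ if $A\ge A_0(\eta)$ and $T$ is large.
\end{proof}

The treatment of real characters is now complete. For complex characters we still have to prove (\ref{eq:nd}).

\Section{An auxiliary statement for the non-diagonal part}

In the last two sections $\psi$ is complex and $\lambda=r_\psi$. Any power saving in $M$ in the next lemma would be enough.

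\begin{lemma}\label{l:add}
Let $a,b\ge1$ and $h$ be integers with $0<|h|\le M$. Let $W$ be smooth and supported in $[1,4]$, with $W^{(k)}\ll_k1$ for all $k\ge0$. Then
$$
\sum_{am-bn=h}\lambda(m)\lambda(n)W(am/M)\ll(ab)^3|h|M^{10/11}.
$$
\end{lemma}

\begin{proof}
Write $W(y)e^{4\pi y}=\int\phi(\xi)e(\xi y)\,d\xi$ with rapidly decreasing $\phi$, and put
$$
\Psi(\alpha)=\vartheta\Bigl(a\Bigl(\alpha+\frac{\xi+i}M\Bigr)\Bigr)\,\overline{\vartheta\Bigl(b\Bigl(\alpha+\frac iM\Bigr)\Bigr)}\,e(-h\alpha).
$$
The sum in question equals $e^{-2\pi h/M}\int\phi(\xi)\int_0^1\Psi(\alpha)\,d\alpha\,d\xi$. So it suffices to bound $\int_0^1\Psi$ by $(2+|\xi|)^3$ times the right side of the lemma. As $\vartheta$ is a cusp form, $\vartheta(z)\ll(\Image z)^{-1/2}$, and so $\Psi\ll M$.

Let $\varepsilon=10^{-3}$, $q=Dab$ and $Q=qM^{3/5}$. Consider the reduced fractions $k/c$ modulo $1$ with $c\le Q$ and $q\mid c$. Their number is $\mathcal N\ge\sum_{c'\le Q/q}\varphi(c')\gg M^{6/5}$. Let $\nu(\alpha)$ be $M/\mathcal N$ times the number of these fractions for which $\alpha-k/c\in[0,1/M)$ modulo $1$. Then $\int_0^1\nu=1$. The Ramanujan sum $\sum_ke(nk/c)$ has modulus at most $(c,n)$, and $\sum_{c\le Q}(c,n)\le Q\tau(|n|)$. So for $n\ne0$ the $n$-th Fourier coefficient of $\nu$ is $\ll\mathcal N^{-1}Q\tau(|n|)\min(1,M/|n|)$. By Cauchy's inequality and Parseval's identity,
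\begin{equation}\label{eq:j1}
\int_0^1\Psi\cdot(1-\nu)\,d\alpha\ll M\cdot\mathcal N^{-1}QM^{1/2+\varepsilon}\ll qM^{9/10+\varepsilon}.
\end{equation}

It remains to estimate
$$
\int_0^1\Psi\nu\,d\alpha=\frac M{\mathcal N}\int_0^{1/M}\sum_c\sum_k\Psi\Bigl(\frac kc+\beta\Bigr)d\beta .
$$
The function $\vartheta(az)$ is a form of weight one and character $\chi_D$ for $\Gamma_0(q)$. Hence, with $k\bar k\equiv1\pmod c$,
$$
\vartheta\Bigl(a\Bigl(\frac kc+z\Bigr)\Bigr)=\frac{\chi_D(-k)}{cz}\sum_{m\ge1}\lambda(m)\,e\Bigl(-\frac{am\bar k}c\Bigr)e\Bigl(-\frac{am}{c^2z}\Bigr),
$$
and the same holds with $b$ in place of $a$. We apply this to both factors of $\Psi$. In both, $\Image z=1/M$ and $|z|M\le2+|\xi|$. Since $\sum_m\tau(m)e^{-m/y}\ll y^{1+\varepsilon}$ for all $y>0$, the absolute values of the terms on the right add up to
$$
\ll(c|z|)^{-1}(c^2|z|^2M)^{1+\varepsilon}\le\bigl(c(2+|\xi|)\bigr)^{1+2\varepsilon}.
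$$
In the product the characters cancel, and the sum over $k$ is the Kloosterman sum $S(h,am-bn;c)$. By Weil's bound \cite[Corollary 11.12]{IK}, its modulus is at most $\tau(c)(h,c)^{1/2}c^{1/2}$. There are at most $M^{3/5}$ values of $c$, so
\begin{equation}\label{eq:j2}
\int_0^1\Psi\nu\,d\alpha\ll\mathcal N^{-1}M^{3/5}(2+|\xi|)^3|h|\,Q^{5/2+5\varepsilon}\ll(2+|\xi|)^3q^3|h|M^{9/10+3\varepsilon}.
\end{equation}
The lemma follows from (\ref{eq:j1}) and (\ref{eq:j2}).
\end{proof}

\Section{Estimation of the non-diagonal part for a complex character}

We prove (\ref{eq:nd}) for $d=2$, when $N=T$. Fix $\Phi\ge0$ such that $\Phi\ge1$ on $[1,3]$ and $\hat\Phi(y)=\int\Phi(v)e^{-iyv}dv$ is smooth and supported in $[-1,1]$. By (\ref{eq:size}), $w(t)^2=\sum c(a/b)(a/b)^{-it}$ with new coefficients satisfying $\sum|c(a/b)|\le Y$, and with $ab\le Y$. Put $U_*(y)=y^{-1/2}U(\log(y/T)/\log Y)$. Then
\begin{align*}
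\|wS_U\|_2^2&\le\frac1T\int\Phi(t/T)\,|w(t)S_U(t)|^2dt\\
&=\sum_{a/b}c(a/b)\sum_{m,n}\lambda(m)\lambda(n)U_*(m)U_*(n)\,\hat\Phi\Bigl(T\log\frac{am}{bn}\Bigr).
\end{align*}
The terms with $am=bn$ add up to $\hat\Phi(0)\mathcal D$.

In any other non-zero term, $TY^{-4}\le m,n\le TY^2$ and $|\log(am/bn)|\le1/T$. So $h=am-bn$ satisfies $0<|h|\le Y^3$. For fixed $a,b,h$ the weight, as a function of $y=am$, is
$$
U_*\Bigl(\frac ya\Bigr)U_*\Bigl(\frac{y-h}b\Bigr)\hat\Phi\Bigl(-T\log\Bigl(1-\frac hy\Bigr)\Bigr).
$$
On its support $TY^{-4}\le y\le TY^3$ and $T|h|/y\ll1$. Its $k$-th derivative is therefore $\ll_kY^4T^{-1}y^{-k}$ for every $k\ge0$. By a smooth dyadic partition of unity and Lemma~\ref{l:add}, these $a,b,h$ contribute
$$
\ll|c(a/b)|\cdot Y^4T^{-1}\cdot Y^3\cdot Y^3\cdot(TY^3)^{10/11}\le|c(a/b)|\,Y^{13}T^{-1/11}.
$$
Summing over $h$ and $a/b$, we find that the non-diagonal part is $\ll Y^{17}T^{-1/11}=o(1)$, because $Y\le T^{1/1000}$. This proves (\ref{eq:nd}), and with it Theorems~\ref{th:est} and~\ref{th:main}. \qed

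\end{document}
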